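\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:covers}}
\newtheorem*{thmB}{Theorem \ref{thm:electric}}

\begin{document}

\title{Linking, electric distance, and covers of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

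\begin{abstract}
Aougab, Patel and Taylor proved that distance in the curve graph of a surface $S$ agrees with electric distance in a hyperbolic structure on $S\times\R$, up to factors polynomial in $|\chi(S)|$. They deduced effective bounds for the maps of curve graphs induced by finite covers. We give a short proof of both theorems by following one mod $2$ intersection number through a single sweepout. The resulting constants are smaller. For punctured surfaces, the dependence on the degree of the cover improves from a fifth power to linear.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface of genus $g$ with $n$ punctures, where $3g+n\ge5$, and write $x=|\chi(S)|\ge2$. The \emph{curve graph} $\C(S)$ has a vertex for each isotopy class of essential simple closed curves, and an edge for each pair of classes that can be drawn disjointly. Under a finite cover $p\colon\wt S\to S$, a curve $\alpha$ pulls back to a multicurve $p^*\alpha$. Rafi and Schleimer \cite{RS} proved that $p^*$ is a quasi-isometric embedding. Aougab, Patel and Taylor \cite{ATP} asked how large a cover must be to untangle two given curves, and answered by making the constants explicit.

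We give a simpler proof of their theorem, with the following constants:
\begin{align*}
B_1(x)&=6\cdot10^{11}\,x^{6}\log(3x), & B_2(x)&=10^{5}\,x^3 &&\text{if $S$ is closed},\\
B_1(x)&=5\cdot10^{42}\,x^{24}\log(18x), & B_2(x)&=4\cdot10^{11}\,x^7 &&\text{otherwise}.
\end{align*}

\begin{thmA}
Let $p\colon\wt S\to S$ be a finite cover, and let $\alpha,\beta$ be distinct curves on $S$. Then
\[
\frac{d_{\C(S)}(\alpha,\beta)}{\deg(p)\,B_1(x)B_2(x)}\le d_{\C(\wt S)}(p^*\alpha,p^*\beta)\le d_{\C(S)}(\alpha,\beta).
\]
\end{thmA}

As in \cite{ATP}, this rests on a comparison between $\C(S)$ and a hyperbolic $3$-manifold. Below, $\eps_S$ is exactly the constant of \cite{ATP}, recalled in \eqref{eq:constants}. The distance $d_M^{\eps_S}$ is measured with travel inside $\eps_S$-thin tubes costing nothing.

\begin{thmB}
Let $M$ be a complete hyperbolic structure on $S\times\R$ without accidental parabolics, and let $\alpha,\beta$ be curves with $\ell_M(\alpha),\ell_M(\beta)\le\eps_S$. Then
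\[
\frac{d_{\C(S)}(\alpha,\beta)}{B_1(x)}\le d_M^{\eps_S}(\alpha,\beta)\le B_2(x)\,d_{\C(S)}(\alpha,\beta).
\]
\end{thmB}

Theorems 4.1 and 7.1 of \cite{ATP} are these statements with $B_1,B_2$ replaced by
\begin{align*}
A_1(x)&=20e^{44}x^{10}, & A_2(x)&=4\pi e^{10}x^3 &&\text{if $S$ is closed},\\
A_1(x)&=104e^{94}\pi^{30}x^{30}, & A_2(x)&=4e^{23}\pi^7x^8 &&\text{otherwise},
\end{align*}
and with $\deg(p)^5$ in place of $\deg(p)$ when $S$ has punctures. In reading order, these four coefficients exceed $10^{20}$, $10^5$, $10^{57}$ and $10^{14}$. Hence $B_i(x)\le A_i(x)$ for $x\ge2$, and both theorems of \cite{ATP} follow in full.

Without explicit constants, Theorem \ref{thm:electric} is due to Bowditch \cite{Bow}. It is also implicit in Minsky's model manifolds \cite{Min}, and Brock and Bromberg \cite{BB} proved a close relative; see \cite[Theorem 4.1]{BS}. Those proofs use compactness. The passage from electric distance to covers is due to Tang \cite{Tang}.

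The hard half of Theorem \ref{thm:electric} is the lower bound. We keep the plan of \cite{ATP}: use a sweepout by $1$-Lipschitz surfaces to produce a chain of curves from $\alpha$ to $\beta$, each having a short loop that meets a given path, and then count such curves by volume. The difficulty is that the surfaces of a sweepout may leave the path. In \cite[\S\S5--6]{ATP} this is overcome in two stages. First, a sweepout is built that passes every tube on the path. This uses the classification of ends, Canary's Filling Theorem, and an approximation of the convex core boundary. Then, for each consecutive pair of tubes, a combinatorial argument extracts a time interval during which the surfaces separate that pair.

We need neither stage. Take any sweepout from the geodesic $\alpha^*$ to the geodesic $\beta^*$. If the chain did not exist, then ``the side of the surface on which $\alpha^*$ lies'' and ``the side on which $\beta^*$ lies'' would patch together to a constant function of time. An elementary linking lemma shows that this function has different values at the two ends. The lemma is a mod $2$ relative of the topological ordering of curves and surfaces in $S\times\R$ studied by Otal \cite{Otal} and by Brock, Canary and Minsky \cite[\S3]{BCM}. It requires no embeddedness or unknottedness in $M$.

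Two smaller changes shorten the rest. We count loops at points of the Margulis thick part instead of the $\eps_S$-thick part. (A count independent of the injectivity radius also appears in Huang and Taylor's adaptation of the argument of \cite{ATP}; see \cite[\S6]{HT}.) This leaves enough room to replace the case analysis of \cite[Lemma 3.5]{ATP} by Hempel's inequality. We also prove the upper bound directly for covers of $S$, which removes the loss in the degree caused by cusps.

Section \ref{sec:background} states the standard results we quote, and Section \ref{sec:lemmas} proves the geometric lemmas. Section \ref{sec:electric} gives the upper bound in Theorem \ref{thm:electric}. Section \ref{sec:linking} contains the linking argument, and Section \ref{sec:finish} completes the lower bound. Theorem \ref{thm:covers} is proved in Section \ref{sec:covers}. No result of \cite{ATP} is used.

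\section{Background}\label{sec:background}

\subsection{Curves on surfaces}
A \emph{curve} is a vertex of $\C(S)$; it is unoriented, nontrivial and nonperipheral. Curves are primitive in $\pi_1S$, and a nontrivial conjugacy class is a power of at most one curve. If the intersection number $i(\gamma,\gamma')$ is positive, Hempel's inequality \cite{Hem,Sch} says that
\begin{equation}\label{eq:hempel}
d_{\C(S)}(\gamma,\gamma')\le2\log_2 i(\gamma,\gamma')+2.
\end{equation}
Hyperbolic structures on surfaces are complete and of finite area.

\subsection{Hyperbolic manifolds and Margulis tubes}
Throughout, $M$ is a complete hyperbolic structure on $S\times\R$, marked by the inclusion of a level surface. As usual, \emph{without accidental parabolics} means that the parabolic elements are exactly the peripheral ones. Thus each curve $\gamma$ has a geodesic representative $\gamma^*\subset M$, of length $\ell_M(\gamma)$.

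A point is \emph{$\delta$-thin} if it lies on a homotopically nontrivial loop of length less than $\delta$, and \emph{$\delta$-thick} otherwise. Let $\mu$ be the $3$-dimensional Margulis constant. We use only that $0.104\le\mu<1$; see \cite{Mey} and \cite[\S1.1]{FPS}. For $\delta\le\mu$, each component of the $\delta$-thin part is either a \emph{$\delta$-tube} around a closed geodesic or a \emph{$\delta$-cusp}, whose lifts are open horoballs. Write $\check M_\delta$ for the complement of the $\delta$-cusps, and put $N=\check M_\mu$.

When $S$ has punctures, we choose the product structure so that the $\delta$-cusps have the form (neighborhood of the punctures)$\,\times\,\R$ for all $\delta\le\mu$. This is possible by \cite{Bon}. Let $\pr\colon M\to S$ be the projection.

The constants $L=L_S$ and $\eps=\eps_S$ of \cite[\S3]{ATP} are
\begin{equation}\label{eq:constants}
\begin{aligned}
L&=\begin{cases}2\arccosh(1+x)&\text{if $S$ is closed},\\
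2\arccosh(1+x)+2\log(1/\mu)+4\log(\pi x)+6&\text{otherwise},\end{cases}\\
\eps&=\frac{\mu^2}{7.256\cosh^2(L/2+0.0424)}.
\end{aligned}
\end{equation}
Since $x\ge2$, we have $L>3$ and $\eps<\mu/6$. From $\arccosh(1+x)\le\log(3x)$ and $\cosh(L/2+0.0424)\le e^{L/2}$ we get
\begin{equation}\label{eq:sizes}
\frac1\eps\le671\,e^L,\qquad e^L\le\begin{cases}(3x)^2&\text{if $S$ is closed},\\(18x)^6&\text{otherwise}.\end{cases}
\end{equation}

A \emph{closed $\eps$-tube} is a component of the set of points of $N$ that lie on a nontrivial loop of length at most $\eps$. It is a closed round neighborhood of the core of a $\mu$-tube, possibly of radius zero. Each $\mu$-tube contains at most one.

\subsection{Pleated surfaces and sweepouts}
We quote two standard constructions. For the first, see \cite[Chapter 8]{Thu} or \cite[Chapter I.5]{CEG}.

\begin{theorem}[Thurston]\label{thm:pleated}
Let $\gamma,\gamma'$ be disjoint curves. There are a hyperbolic structure $X$ on $S$ and a $1$-Lipschitz map $X\to M$, homotopic to the marking, that maps the geodesic representatives of $\gamma,\gamma'$ locally isometrically onto $\gamma^*,\gamma'^*$.
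\end{theorem}

\begin{theorem}[Canary]\label{thm:canary}
Let $\alpha,\beta$ be curves. There are a continuous map $F\colon S\times[0,1]\to M$ and hyperbolic structures $X_t$ on $S$, varying continuously in Teichm\"uller space, such that:
\begin{enumerate}
\item each $f_t=F(\cdot,t)\colon X_t\to M$ is $1$-Lipschitz and homotopic to the marking;
\item $f_0(a)=\alpha^*$ and $f_1(b)=\beta^*$ for simple loops $a,b$ representing $\alpha,\beta$;
\item $F$ takes cusps to cusps: $F^{-1}(\check M_\delta)$ is compact for all $\delta\le\mu$, so $\pr\circ F$ is proper.
\end{enumerate}
\end{theorem}

This is the interpolation by simplicial hyperbolic surfaces of \cite[\S5]{Can}, with the singular metrics uniformized using Ahlfors' lemma. See \cite[Theorem 4.6 and the proof of Lemma 4.2]{Bro}. The same theorem is the starting point of \cite{ATP}.

\section{Short loops on surfaces and in $3$-manifolds}\label{sec:lemmas}

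The facts in this section are of a familiar kind, and have counterparts in \cite[\S3]{ATP}. In the first three statements, $X$ is a hyperbolic structure on $S$, and $f\colon X\to M$ is $1$-Lipschitz and homotopic to the marking.

\begin{lemma}\label{lem:loop}
If $f(z)\in N$, then some curve is represented by a loop through $z$ of length at most $L$.
\end{lemma}

\begin{proof}
Let $a$ be a shortest nontrivial loop at $z$. It is simple, and the open disk of radius $|a|/2$ about $z$ is embedded. Since $X$ has area $2\pi x$, we get $|a|\le2\arccosh(1+x)$. If $a$ is nonperipheral, we are done.

Otherwise $a$ bounds a convex once-punctured disk $\Delta$, and $|a|\ge\mu$ because $f(z)\in N$. Grow the $s$-neighborhood of $\Delta$ until it first touches itself. The outward perpendiculars to $a$ of length $s$ sweep out area $|a|\sinh s$, so $s\le\arcsinh(2\pi x/\mu)$. The touching gives a simple arc $c$ of length $2s$ that meets $\Delta$ only at its endpoints and is not homotopic into $\Delta$.

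A regular neighborhood of $\Delta\cup c$ is a once-punctured annulus with nontrivial boundary components. They are not both peripheral, since $S$ is not a thrice-punctured sphere. Each is homotopic to the union of $c$ and a subarc of $a$. If that subarc misses $z$, join it to $z$ along the shorter of the two remaining pieces of $a$, and return the same way. In either case we obtain a loop through $z$ of length at most
\[
|a|+2s\le2\arccosh(1+x)+2\log(6\pi x/\mu)\le L.\qedhere
\]
\end{proof}

For $\mu\le0.3$, the next lemma follows from a theorem of Futer, Purcell and Schleimer \cite[Theorem 1.1]{FPS}, which is the source of the numbers in \eqref{eq:constants}. The value of $\mu$ is unknown, so we include a proof.

\begin{lemma}\label{lem:deep}
Every point within distance $L/2$ of a closed $\eps$-tube is $\mu$-thin. Hence a loop of length at most $L$ that meets a closed $\eps$-tube lies in the surrounding $\mu$-tube. In particular, if $\ell_M(\alpha)\le\eps$ and $f(X)$ meets $\alpha^*$, then $\ell_X(\alpha)\le L$.
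\end{lemma}

\begin{proof}
Put $\tau=0.0424$ and $R=L/2+\tau$, so that $\cosh R>3.12$. Suppose that a loxodromic $h$ of complex length $\lambda+i\theta$ moves a point at distance $r_0$ from its axis by at most $\eps$. A point at distance $r$ from the axis is moved by $d(r)$, where
\[
\sinh^2(d(r)/2)=\sinh^2(\lambda/2)\cosh^2r+\sin^2(\theta/2)\sinh^2r.
\]
So $d(r)$ increases with $r$, while $\sinh(d(r)/2)/\sinh r$ decreases. For the first claim it suffices to find a nonzero power of $h$ that moves the points at distance $r_0+L/2$ by less than $\mu$.

If $r_0\ge\tau$, then $h$ itself works, since
\[
\frac{\sinh(d(r_0+L/2)/2)}{\sinh(\mu/2)}\le\frac{\eps}{\mu}\cdot\frac{\sinh R}{\sinh\tau}\le\frac{\mu}{7.256\,\tau}\cdot\frac{\sinh R}{\cosh^2R}<\frac{0.304}{0.307}.
\]
If $r_0<\tau$, consider the quotient by $h$ of the cylinder of radius $R$ about the axis. It is a flat torus of area $2\pi\lambda\sinh R\cosh R\le2\pi\eps\cosh^2R$. A flat torus of area $A$ has a closed geodesic of squared length at most $2A/\sqrt3$. As $4\pi/\sqrt3<7.256$, ours has one of length less than $\mu$. The meridian has length $2\pi\sinh R>\mu$, so this geodesic represents a nonzero power of $h$, as required.

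The second claim is immediate. For the third, apply Lemma \ref{lem:loop} at a point mapping into $\alpha^*$. The image of the resulting loop lies in the $\mu$-tube around $\alpha^*$, so the curve it represents is $\alpha$.
\end{proof}

\begin{lemma}\label{lem:close}
If $\ell_X(\gamma),\ell_X(\gamma')\le L$, then $d_{\C(S)}(\gamma,\gamma')\le3L$.
\end{lemma}

\begin{proof}
By the collar lemma \cite[Chapter 4]{Bus}, the geodesic $\gamma$ has a collar of half-width at least $\arcsinh(1/\sinh(L/2))\ge e^{-L/2}$. Thus $i(\gamma,\gamma')\le Le^{L/2}/2\le e^L/2$. Now apply \eqref{eq:hempel}.
\end{proof}

\section{Electric distance}\label{sec:electric}

The \emph{electric length} of a path in $\check M_\eps$ is the length of its portion in the $\eps$-thick part. The \emph{electric distance} $d^\eps_M$ is the infimum of electric lengths of connecting paths in $\check M_\eps$. We write $d^\eps_M(\alpha,\beta)$ for the electric distance between $\alpha^*$ and $\beta^*$.

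\begin{theorem}\label{thm:electric}
If $\ell_M(\alpha),\ell_M(\beta)\le\eps$, then
\[
\frac{d_{\C(S)}(\alpha,\beta)}{B_1(x)}\le d_M^{\eps}(\alpha,\beta)\le B_2(x)\,d_{\C(S)}(\alpha,\beta).
\]
\end{theorem}

The upper bound is the case $k=1$ of the next proposition. Its proof is the bounded diameter argument of Thurston and Bonahon, applied to a part of the surface that avoids the cusps of $M$.

\begin{proposition}\label{prop:upper}
Suppose that $\ell_M(\alpha),\ell_M(\beta)\le\eps$. Let $\wt S\to S$ be a cover of degree $k$, and let $\wt\alpha,\wt\beta$ be components of the preimages of $\alpha,\beta$. Then
\[
d^\eps_M(\alpha,\beta)\le k\,B_2(x)\,d_{\C(\wt S)}(\wt\alpha,\wt\beta).
\]
\end{proposition}

\begin{proof}
Each vertex of a geodesic from $\wt\alpha$ to $\wt\beta$ in $\C(\wt S)$ determines a closed geodesic in $M$. Choose a point of $N$ on each. By \eqref{eq:sizes} we have $16x/\eps\le B_2(x)$, so it suffices to show that consecutive points have electric distance at most $16kx/\eps$.

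Apply Theorem \ref{thm:pleated} in the cover of $M$ corresponding to $\wt S$, and project to $M$. This gives a $\pi_1$-injective $1$-Lipschitz map $f\colon X\to M$, where $X$ has area $2\pi kx$. Our two points are $f(u)$ and $f(v)$, where $u,v$ lie on closed geodesics that $f$ maps to geodesics.

We first find a connected set $Y\subset X$, containing $u$ and $v$, whose image misses the $(\mu/2)$-cusps. If $S$ is closed, take $Y=X$. Otherwise choose a subsurface $W\subset X$ with compact boundary that contains the preimage of the $(\mu/2)$-cusps and lies in the preimage of the $\mu$-cusps. Each component of $\partial W$ is trivial or peripheral, so it bounds a disk with at most one puncture. These disks are nested or disjoint. Remove their interiors to obtain $Y$. The interior of $Y$ is connected and misses $\partial W$. It carries $\pi_1X$, so it does not lie in $W$. Hence $f(Y)$ misses the $(\mu/2)$-cusps.

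If $u$ lay in a removed disk $\Delta$, it would lie on a subarc of its closed geodesic that is homotopic, rel endpoints, into $\partial\Delta$. The image of this subarc would lift to a geodesic segment with both endpoints in one horoball covering a $\mu$-cusp. Horoballs are convex, so this contradicts $f(u)\in N$. Thus $u\in Y$, and likewise $v\in Y$.

Let $P$ be a maximal $\eps$-separated set among the points of $Y$ with $\eps$-thick image. The $\eps/2$-disks about $P$ are embedded and disjoint, so comparing areas gives $|P|\le8kx/\eps^2$. The connected set $f(Y)$ is covered by the $\eps$-tubes and the open $\eps$-balls about $f(P)$. These balls miss the $\eps$-cusps, since $\mu/2-2\eps>\eps$. So $f(u)$ and $f(v)$ are joined by a chain of distinct balls and tubes in $\check M_\eps$. Crossing a tube is free and crossing a ball costs at most $2\eps$. The total is at most $2\eps|P|\le16kx/\eps$.
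\end{proof}

\section{Linking and sweepouts}\label{sec:linking}

Let $f\colon S\to M=S\times\R$ be a map with $\pr\circ f$ proper. For $y\notin f(S)$, let $w(f,y)\in\Z/2$ be the mod $2$ intersection number of $f$ with the vertical ray going up from $y$. By homotopy invariance, $w(f,y)$ is unchanged when $f$ and $y$ move continuously, provided that $y$ stays off the surface and $\pr\circ f$ moves by a proper homotopy. In particular, $w(f,K)$ is defined for any path-connected set $K$ missing $f(S)$.

\begin{lemma}\label{lem:link}
Let $f,g\colon S\to M$ be homotopic to the marking, with $\pr\circ f$ and $\pr\circ g$ proper. Let $a,b$ be simple loops on $S$ representing curves with positive intersection number. If $f(a)$ misses $g(S)$ and $g(b)$ misses $f(S)$, then
\[
w(g,f(a))\ne w(f,g(b)).
\]
\end{lemma}

The lemma is clear if $f$ and $g$ are graphs of functions on $S$: at a point of $a\cap b$, exactly one graph is above the other. In general we count crossings in the universal cover.

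\begin{proof}
After a small perturbation, everything is smooth and in general position. Fix a hyperbolic structure on $S$, and take equivariant lifts $\wt f,\wt g\colon\HH^2\to\HH^2\times\R$. Choose lifts $\wt a,\wt b\colon\R\to\HH^2$ whose endpoints at infinity are linked, and put $\hat a=\wt f\circ\wt a$ and $\hat b=\wt g\circ\wt b$. The projections of $\hat a,\hat b$ to $\HH^2$ stay a bounded distance from $\wt a,\wt b$, so they cross an odd number of times. At each crossing, one of $\hat a,\hat b$ passes strictly under the other. By symmetry, it suffices to show that the number of crossings with $\hat a$ under $\hat b$ has parity $w(g,f(a))$. Consider
\[
Z=\{(u,z)\in\R\times\HH^2:\ \wt g(z)\text{ lies on the upward ray from }\hat a(u)\}.
\]
Since $f(a)$ misses $g(S)$, this is a properly embedded $1$-manifold without boundary. On $Z$, the point $z$ lies over a compact subset of $S$, because $\pr\circ g$ is proper. By equivariance, $z$ therefore stays a bounded distance from $\wt a(u)$. So each component of $Z$ is a circle or a line, and along each end of a line we have $u\to\pm\infty$, with $z$ tending to the corresponding endpoint of $\wt a$. Call a component \emph{long} if it is a line with $u\to+\infty$ at one end and $u\to-\infty$ at the other.

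Fix a generic $u_0$. A component has an odd number of points with $u=u_0$ exactly when it is long. It also has an odd number of points with $z\in\wt b$ exactly when it is long, because $\wt b$ separates the endpoints of $\wt a$. Both conditions confine $u$ to a bounded interval, so both counts are finite on all of $Z$. The first count is $w(g,f(a))$ modulo $2$. The second is the number of crossings with $\hat a$ under $\hat b$.
\end{proof}

For a path $q$ in $N$, let $\G(q)$ be the set of curves represented in $M$ by a loop of length at most $L$ that meets $q$. It is finite, since $q$ is compact.

\begin{proposition}\label{prop:key}
Suppose that $\ell_M(\alpha),\ell_M(\beta)\le\eps$, and let $q$ be any path in $N$ from $\alpha^*$ to $\beta^*$. Then $d_{\C(S)}(\alpha,\beta)\le3L\,|\G(q)|$.
\end{proposition}

\begin{proof}
Join two elements of $\G(q)$ by an edge if their distance in $\C(S)$ is at most $3L$. Both $\alpha$ and $\beta$ belong to $\G(q)$, and it suffices to show that they lie in one component. Suppose not; then $i(\alpha,\beta)>0$. Take the sweepout $f_t\colon X_t\to M$ of Theorem \ref{thm:canary}, and define
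\begin{align*}
I&=\{t:\ell_{X_t}(\gamma)\le L\text{ for some $\gamma\in\G(q)$ in the component of $\alpha$}\},\\
J&=\{t:\ell_{X_t}(\gamma)\le L\text{ for some $\gamma\in\G(q)$ in another component}\}.
\end{align*}
These sets are closed, and they are disjoint by Lemma \ref{lem:close}. By Lemma \ref{lem:deep}, the surface $f_t(S)$ misses $\alpha^*$ for $t\notin I$, and misses $\beta^*$ for $t\notin J$. By Lemma \ref{lem:loop}, it misses $q$ for $t\notin I\cup J$. Now set
\[
c(t)=\begin{cases}w(f_t,\alpha^*)&\text{for }t\notin I,\\ w(f_t,\beta^*)&\text{for }t\notin J.\end{cases}
\]
Where both formulas apply they agree, because $f_t(S)$ then misses the connected set $\alpha^*\cup q\cup\beta^*$. Each is locally constant on an open set, and these two sets cover $[0,1]$. Hence $c$ is constant.

Since $f_0(a)=\alpha^*$, we have $0\in I$, so $0\notin J$. Similarly $1\notin I$. Thus $f_0(S)$ misses $\beta^*=f_1(b)$, the surface $f_1(S)$ misses $\alpha^*=f_0(a)$, and
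\[
w(f_0,f_1(b))=c(0)=c(1)=w(f_1,f_0(a)).
\]
This contradicts Lemma \ref{lem:link}.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:electric}}\label{sec:finish}

It remains to count $\G(q)$ for a suitable path. Assume that $\alpha\ne\beta$, and take a path in $\check M_\eps$ from $\alpha^*$ to $\beta^*$ of electric length $E$. Push it out of the $\mu$-cusps along vertical geodesics. This stretches the affected portions by a factor of at most $\sinh(\mu/2)/\sinh(\eps/2)\le2/\eps$. The new path lies in $N$ and has electric length at most $\kappa E$, where $\kappa=1$ if $S$ is closed and $\kappa=2/\eps$ otherwise.

Next, take shortcuts inside the closed $\eps$-tubes, so that the path meets each in at most one subpath. Call the result $q$. Apart from these subpaths, $q$ consists of arcs that join distinct closed $\eps$-tubes and have total length at most $\kappa E$. By Lemma \ref{lem:deep}, each arc has length at least $L>1$. So the union $Q$ of the arcs is covered by at most $\kappa E$ closed balls of radius $1$.

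\begin{lemma}\label{lem:count}
We have $|\G(q)|\le1.3\cdot10^8\,e^{3L}\kappa E$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $\mu$-thick points within distance $L/2$ of $Q$. We claim that each $\gamma\in\G(q)$ has a nonzero power represented by a loop of length at most $L$ based in $\Omega$.

Take a loop of length at most $L$ that represents $\gamma$ and meets $q$. If it contains a $\mu$-thick point, then it misses the closed $\eps$-tubes by Lemma \ref{lem:deep}. So it meets $Q$, and the thick point lies in $\Omega$. Otherwise the loop lies in a $\mu$-tube with core $\gamma^*$. As $\alpha\ne\beta$, the path $q$ meets the boundary of this tube. Such a point lies in $\Omega$, and a nonzero power of $\gamma$ has a loop of length $\mu$ there. This proves the claim.

Let $V(r)=\pi(\sinh2r-2r)$ be the volume of a ball of radius $r$ in $\HH^3$. Since $\frac43\pi r^3\le V(r)\le\frac\pi2e^{2r}$, we have $V(r)/V(0.05)\le3000e^{2r}$. Let $P$ be a maximal $0.1$-separated subset of $\Omega$. The $0.05$-balls about $P$ are embedded and disjoint, and they lie in a union of at most $\kappa E$ balls of radius $L/2+1.05$. Hence
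\[
|P|\le3000\,e^{L+2.1}\kappa E.
\]
By the claim, each $\gamma\in\G(q)$ has a nonzero power represented by a loop of length at most $L+0.2$ based in $P$. The lifts to $\HH^3$ of a point of $P$ are $0.1$-separated. So at each point of $P$, such loops fall into at most $V(L+0.25)/V(0.05)\le3000e^{2L+0.5}$ homotopy classes. Each class is a power of at most one curve, and $3000^2e^{2.6}<1.3\cdot10^8$.
\end{proof}

Combine Proposition \ref{prop:key} with Lemma \ref{lem:count}, and take the infimum over $E$:
\[
d_{\C(S)}(\alpha,\beta)\le4\cdot10^8\,\kappa Le^{3L}\,d^\eps_M(\alpha,\beta).
\]
By \eqref{eq:sizes}, the coefficient is at most
\[
\begin{cases}
4\cdot10^8\cdot2\log(3x)\,(3x)^6&\text{if $S$ is closed},\\
4\cdot10^8\cdot1342\cdot6\log(18x)\,(18x)^{24}&\text{otherwise}.
\end{cases}
\]
In both cases this is at most $B_1(x)$, which proves Theorem \ref{thm:electric}.\qed

\section{Covers and the curve graph}\label{sec:covers}

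For a finite cover $p\colon\wt S\to S$, define $d_{\C(\wt S)}(p^*\alpha,p^*\beta)$ to be the diameter of $p^*\alpha\cup p^*\beta$ in $\C(\wt S)$. The following deduction is Tang's \cite{Tang}, with Proposition \ref{prop:upper} taking care of the cusps.

\begin{theorem}\label{thm:covers}
For distinct curves $\alpha,\beta$ on $S$,
\[
\frac{d_{\C(S)}(\alpha,\beta)}{\deg(p)\,B_1(x)B_2(x)}\le d_{\C(\wt S)}(p^*\alpha,p^*\beta)\le d_{\C(S)}(\alpha,\beta).
\]
\end{theorem}

\begin{proof}
Disjoint curves have disjoint preimages, and the components of one preimage are disjoint from each other. This gives the upper bound.

For the lower bound, choose hyperbolic structures $X,X'$ on $S$ with $\ell_X(\alpha)\le\eps/2$ and $\ell_{X'}(\beta)\le\eps/2$. Let $M$ be the quasi-Fuchsian manifold with conformal boundary $X\sqcup X'$. Bers' inequality \cite[Theorem 3]{Bers} states that $\ell_M(\gamma)\le2\min\{\ell_X(\gamma),\ell_{X'}(\gamma)\}$ for every curve $\gamma$, so $\ell_M(\alpha),\ell_M(\beta)\le\eps$. For any components $\wt\alpha$ of $p^*\alpha$ and $\wt\beta$ of $p^*\beta$, Theorem \ref{thm:electric} and Proposition \ref{prop:upper} give
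\begin{equation}\label{eq:final}
d_{\C(S)}(\alpha,\beta)\le B_1(x)\,d^\eps_M(\alpha,\beta)\le\deg(p)\,B_1(x)B_2(x)\,d_{\C(\wt S)}(\wt\alpha,\wt\beta).
\end{equation}
The last distance is at most $d_{\C(\wt S)}(p^*\alpha,p^*\beta)$.
\end{proof}

Since \eqref{eq:final} holds for every choice of components, it gives a linear lower bound in the untangling question of \cite{ATP}, whether or not $S$ has punctures.

\begin{corollary}
If some component of $p^*\alpha$ is disjoint from some component of $p^*\beta$, then $\deg(p)\ge d_{\C(S)}(\alpha,\beta)/(B_1(x)B_2(x))$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ATP} T.~Aougab, P.~Patel and S.~J.~Taylor, \emph{Covers of surfaces, Kleinian groups, and the curve complex}, J. Topol. \textbf{15} (2022); arXiv:1810.12953.

\bibitem{Bers} L.~Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups I}, Ann. of Math. \textbf{91} (1970), 570--600.

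\bibitem{BS} I.~Biringer and J.~Souto, \emph{Ranks of mapping tori via the curve complex}, J. Reine Angew. Math. \textbf{748} (2019), 153--172.

\bibitem{Bon} F.~Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. \textbf{124} (1986), 71--158.

\bibitem{Bow} B.~H.~Bowditch, \emph{The ending lamination theorem}, preprint.

\bibitem{Bro} J.~F.~Brock, \emph{The Weil--Petersson metric and volumes of 3-dimensional hyperbolic convex cores}, J. Amer. Math. Soc. \textbf{16} (2003), 495--535.

\bibitem{BB} J.~Brock and K.~Bromberg, \emph{Geometric inflexibility and 3-manifolds that fiber over the circle}, J. Topol. \textbf{4} (2011), 1--38.

\bibitem{BCM} J.~F.~Brock, R.~D.~Canary and Y.~N.~Minsky, \emph{The classification of Kleinian surface groups, II: The ending lamination conjecture}, Ann. of Math. \textbf{176} (2012), 1--149.

\bibitem{Bus} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

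\bibitem{Can} R.~D.~Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology \textbf{35} (1996), 751--778.

\bibitem{CEG} R.~D.~Canary, D.~B.~A.~Epstein and P.~Green, \emph{Notes on notes of Thurston}, in Fundamentals of hyperbolic geometry: selected expositions, London Math. Soc. Lecture Note Ser. 328, 2006.

\bibitem{FPS} D.~Futer, J.~S.~Purcell and S.~Schleimer, \emph{Effective distance between nested Margulis tubes}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1801.05342.

\bibitem{Hem} J.~Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem{HT} J.~Huang and S.~J.~Taylor, \emph{Pseudo-Anosov flows, hyperbolic geometry, and the curve graph}, arXiv:2602.11595.

\bibitem{Mey} R.~Meyerhoff, \emph{A lower bound for the volume of hyperbolic 3-manifolds}, Canad. J. Math. \textbf{39} (1987), 1038--1056.

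\bibitem{Min} Y.~N.~Minsky, \emph{The classification of Kleinian surface groups, I: Models and bounds}, Ann. of Math. \textbf{171} (2010), 1--107.

\bibitem{Otal} J.-P.~Otal, \emph{Les g\'eod\'esiques ferm\'ees d'une vari\'et\'e hyperbolique en tant que n{\oe}uds}, in Kleinian groups and hyperbolic 3-manifolds, London Math. Soc. Lecture Note Ser. 299, 2003.

\bibitem{RS} K.~Rafi and S.~Schleimer, \emph{Covers and the curve complex}, Geom. Topol. \textbf{13} (2009), 2141--2162.

\bibitem{Sch} S.~Schleimer, \emph{Notes on the complex of curves}, lecture notes.

\bibitem{Tang} R.~Tang, \emph{The curve complex and covers via hyperbolic 3-manifolds}, Geom. Dedicata \textbf{161} (2012); arXiv:1104.3492.

\bibitem{Thu} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
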